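\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}

\title{Frobenius embeddings and a set-theoretic Gaeta's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} In positive characteristic, any two embeddings in $\PP^n$ of a
polarized variety of dimension $r$ agree up to a bijective endomorphism of $\PP^n$
and a Frobenius map, provided that $n\geq 2r+2$. The bound is sharp. In this range
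the arithmetical rank does not depend on the embedding, nor does the property of
supporting a determinantal or a glicci scheme. We deduce that a connected
Cohen-Macaulay variety whose structure sheaf has no intermediate cohomology supports
an arithmetically Gorenstein, hence glicci, scheme in every embedding of large
codimension.

\section*{Introduction}

In this paper we ask which projective varieties are the support of a complete
intersection, or of a scheme that can be linked to one. By Gaeta's Theorem,
arithmetically Cohen-Macaulay schemes of codimension two are linked to complete
intersections. Gorla \cite{go08} proved that determinantal schemes, defined by minors
of any size, are glicci: finitely many Gorenstein links take them to a complete
intersection. Arithmetically Gorenstein schemes are glicci by \cite{ca05}. Further
results are in \cite{mi13} and in the recent preprint \cite{so26}. A glicci scheme is
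arithmetically Cohen-Macaulay, and an isomorphic projection usually destroys this
property. So these theorems depend on the embedding in an essential way.

We show that in characteristic $p>0$ this dependence disappears, once the codimension
exceeds the dimension by two and multiple structures are allowed. The reason is that
$\PP^n$ has many bijective endomorphisms, such as
$$(x_0:\ldots:x_n)\longmapsto (x_0^p+P(x_1,\ldots,x_n):x_1^p:\ldots:x_n^p),
\qquad \deg P=p.$$
Let $X$ be a projective variety of dimension $r$, possibly singular or reducible, and
let $L$ be ample. Our main result says that for $n\geq 2r+2$ {\em any two injective
morphisms $X\to\PP^n$, defined by sections of $L^{p^a}$ and $L^{p^b}$, agree up to a
bijective endomorphism of $\PP^n$ and a Frobenius map.}

The closest earlier result is the extension theorem of Jelonek, Kaliman, Nori and
Srinivas for closed embeddings in affine space (\cite{je87}, \cite{ka91},
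\cite{sr91}). We take from it the idea of exchanging one coordinate at a time. For
projective varieties, Mella and Polastri \cite{me09} obtained an equivalence by
Cremona transformations. These are not finite maps, so they do not control equations.
The use of $p$-th powers to pass through a bijective projection is due to Cowsik and
Nori \cite{co78}, Hartshorne \cite{ha79}, and Ferrand \cite{fe79}; see also
\cite{mo85} and \cite{bl05}. That argument carries equations from a projection of $X$
up to $X$. Our theorem carries them between any two embeddings in the same $\PP^n$.

In Section~1 we introduce Frobenius embeddings and describe them by functions on the
cone over $X$. Section~2 contains the main result, Theorem~\ref{main}, and the proof
that its bound is sharp (Proposition~\ref{sharp}). Section~3 contains the
applications. Theorem~\ref{transfer} transfers equations, resolutions and links
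between embeddings. Theorem~\ref{gaeta} and Corollary~\ref{cohom} are the
set-theoretic versions of Gaeta's Theorem. For Frobenius split varieties in large
codimension they show that the cohomological obstruction to supporting an
arithmetically Cohen-Macaulay scheme, which goes back to \cite{pe73} and was used in
\cite{si05}, is the only one. Finally, Corollary~\ref{scroll} extends the upper bound
of B\u adescu and Valla \cite{ba10} to rational scrolls that are not linearly normal.

These results fall short of a general solution of the problem of set-theoretic
complete intersections. The method gives nothing in characteristic zero or for
$n\leq 2r+1$, and the bound on $n$ in Theorem~\ref{gaeta} depends on $(X,L)$, not
only on $r$.

\section{Frobenius embeddings}

We work over an algebraically closed field $K$ of characteristic $p>0$. The letter
$q$ always denotes a power of $p$, possibly $1$. A {\em variety} is a nonempty
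reduced projective scheme over $K$, and points are $K$-points. Throughout, $X$ is a
variety of dimension $r$ and $L$ is an ample line bundle on $X$. We let
$R=K[x_0,\ldots,x_n]$. We write $F_q$ for the map
$(x_0,\ldots,x_n)\mapsto(x_0^q,\ldots,x_n^q)$, both on $K^{n+1}$ and on $\PP^n$.

\begin{defn}\label{femb}
A {\em Frobenius embedding} of $(X,L)$ is an injective morphism
$\iota:X\to\PP^n$ such that $\iota^*\OO(1)\cong L^q$ for some $q$.
\end{defn}

\begin{rmks}\label{first}
(i) A closed embedding defined by any subsystem of $|L^q|$ is a Frobenius embedding.

(ii) The image need not span $\PP^n$. Composing with a linear inclusion
$\PP^n\subseteq\PP^{n'}$ gives again a Frobenius embedding.

(iii) Let $f:X\to Y$ be a bijective morphism with $f^*M\cong L^q$. A Frobenius
embedding of $(Y,M)$ gives one of $(X,L)$, with the same image. So our results also
compare embeddings of $X$ with embeddings of $Y$.
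\end{rmks}

\begin{notat}
Let $A=K\oplus\bigoplus_{k>0}H^0(X,L^k)$. This is a reduced, finitely generated
algebra of dimension $r+1$. Let $\widehat X$ be the set of points of $\Spec A$, and
let $o$ be the vertex. The group $K^*$ acts freely on $\widehat X\setminus\{o\}$,
with quotient $X$.

For a reduced $K$-algebra $B$, let $B_\infty=\bigcup_q B^{1/q}$ be its perfect
closure. If $B$ is graded, then $B_\infty$ is graded by $\ZZ[1/p]$. We set
$$V=(A_\infty)_1=\bigcup_q H^0(X,L^q)^{1/q}.$$
Since $q$-th roots exist and are unique in $K$, each $v\in V$ is a function on
$\widehat X$. It satisfies $v(\lambda\xi)=\lambda v(\xi)$ for $\lambda\in K^*$.
\end{notat}

\begin{defn}
A tuple $t=(t_1,\ldots,t_m)$ of elements of $V$ is {\em separating} if the map
$t:\widehat X\to K^m$ is injective. A finite dimensional subspace of $V$ is
{\em separating} if it is spanned by a separating tuple.
\end{defn}

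\begin{lemma}\label{dict}
Let $\sigma_0,\ldots,\sigma_n\in H^0(X,L^q)$ define a Frobenius embedding. Then
$s=(\sigma_0^{1/q},\ldots,\sigma_n^{1/q})$ is separating.
\end{lemma}

\begin{proof}
The $\sigma_i$ have no common zero on $X$, so $s$ vanishes only at $o$. Suppose that
$s(\xi)=s(\eta)\neq 0$. Then $\xi$ and $\eta$ lie over the same point of $X$, so
$\eta=\lambda\xi$. From $s(\eta)=\lambda s(\xi)$ we get $\lambda=1$.
\end{proof}

A finite morphism between schemes of finite type over $K$ that is bijective on points
is a universal homeomorphism. We will use the following standard fact (see
\cite[Lemma~3.8]{bh17}).

\begin{prop}\label{perf}
A universal homeomorphism of schemes of characteristic $p$ induces an isomorphism of
their perfections.
\end{prop}

\begin{lemma}\label{generate}
Let $t=(t_1,\ldots,t_m)$ be separating, and let $v\in V$. Then $v=P(t_1,\ldots,t_m)$
for some $P\in K[x_1,\ldots,x_m]_\infty$ homogeneous of degree one.
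\end{lemma}

\begin{proof}
Choose $q$ such that $B=K[t_1^q,\ldots,t_m^q]$ is contained in $A$. The $t_i^q$ are
homogeneous and vanish simultaneously only at $o$, so $A$ is finite over $B$.
Therefore $\Spec A\to\Spec B$ is finite and surjective. It is injective on points by
assumption. By Proposition~\ref{perf}, $B_\infty=A_\infty$. Hence $v=P(t)$ for some
$P\in K[x_1,\ldots,x_m]_\infty$, and we may replace $P$ by its component of degree
one.
\end{proof}

\section{Equivalence of embeddings}

The bound on $n$ enters only through the following dimension count. Notice that the
entries of the tuple are taken from different subspaces.

\begin{lemma}\label{general}
Let $n\geq 2r+2$, and let $W_1,\ldots,W_n$ be separating subspaces of $V$. Then a
general element of $W_1\times\cdots\times W_n$ is a separating tuple.
\end{lemma}

\begin{proof}
Choose $q$ such that each $E_j=\{w^q\mid w\in W_j\}$ is contained in $H^0(X,L^q)$.
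Since $K$ is perfect, $E_j$ is a vector subspace, and $w\mapsto w^q$ is a Zariski
homeomorphism $W_j\to E_j$. Let $E=E_1\times\cdots\times E_n$, and let $U$ be the
complement of the diagonal in $\widehat X\times\widehat X$. Consider
$$\Gamma=\{(\xi,\eta,\sigma)\in U\times E\mid
\sigma_j(\xi)=\sigma_j(\eta)\mbox{ for all }j\}.$$
Each $W_j$ is separating, so every fiber of $\Gamma\to U$ is a linear subspace of $E$
of codimension $n$. Hence
$$\dim\Gamma\leq 2r+2+\dim E-n\leq\dim E.$$
The diagonal action of $K^*$ on $U$ is free, and it preserves each fiber of
$\Gamma\to E$. So all components of these fibers have positive dimension. The image
of $\Gamma$ is therefore not dense in $E$. The tuples outside this image are
separating.
\end{proof}

\begin{defn}
A {\em move} on $s=(s_0,\ldots,s_n)\in V^{n+1}$ is one of the following operations:
\begin{enumerate}
\item multiply $s$ by a matrix in $GL_{n+1}(K)$;
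\item replace $s_0$ by $s_0+P(s_1,\ldots,s_n)$, where
$P\in K[x_1,\ldots,x_n]_\infty$ is homogeneous of degree one.
\end{enumerate}
We write $s\sim s'$ if a finite sequence of moves takes $s$ to $s'$.
\end{defn}

The inverse of a move is a move, so $\sim$ is an equivalence relation. If
$s\sim s'$, then $s'=\varphi(s)$ for a bijection $\varphi$ of $K^{n+1}$ whose
coordinates $\varphi_0,\ldots,\varphi_n$ are elements of degree one of $R_\infty$.

\begin{prop}\label{exchange}
If $n\geq 2r+2$, then any two separating tuples $s,s'\in V^{n+1}$ are equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{generate}, for every separating $t\in V^n$ we have
\begin{equation}\label{spare}
(v,t)\sim(0,t)\qquad\mbox{for all }v\in V.
\end{equation}
Let $W$ and $W'$ be the spans of $s$ and $s'$. Choose a general pair of matrices
$g,g'\in GL_{n+1}(K)$, and write
$$gs=(t_0,\ldots,t_n),\qquad g's'=(t'_0,\ldots,t'_n).$$
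Then $(t_1,\ldots,t_n,t'_1,\ldots,t'_n)$ is a general element of $W^n\times W'^n$. By
Lemma~\ref{general}, each of the $n$-tuples
$$u_i=(t'_1,\ldots,t'_i,t_{i+1},\ldots,t_n),\qquad 0\leq i\leq n,$$
is separating. For $1\leq i\leq n$ we obtain
$$(0,u_{i-1})\sim(t'_i,u_{i-1})\sim(t_i,u_i)\sim(0,u_i).$$
Here the middle step interchanges two entries, and the other two steps are
(\ref{spare}). Using (\ref{spare}) twice more,
$$s\sim(t_0,u_0)\sim(0,u_0)\sim(0,u_n)\sim(t'_0,u_n)\sim s'.\qedhere$$
\end{proof}

\begin{thm}\label{main}
Let $\iota,\iota':X\to\PP^n$ be Frobenius embeddings of $(X,L)$, with $n\geq 2r+2$.
Then there are a finite bijective morphism $\Phi:\PP^n\to\PP^n$ and a power $q$ of
$p$ such that
$$\Phi\circ\iota=F_q\circ\iota'.$$
\end{thm}

\begin{proof}
By Lemma~\ref{dict}, the morphisms $\iota$ and $\iota'$ are defined by the tuples of
sections $F_a(s)$ and $F_b(s')$, where $s,s'$ are separating and $a,b$ are powers of
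$p$. By Proposition~\ref{exchange}, $s'=\varphi(s)$ with $\varphi$ as above. Let
$c\geq a,b$ be a power of $p$ so large that
$$\varphi_i^c=\Phi_i(x_0^a,\ldots,x_n^a),\qquad i=0,\ldots,n,$$
for forms $\Phi_i\in R$ of degree $c/a$. On $K^{n+1}$ we have
$\Phi\circ F_a=F_c\circ\varphi$, so $\Phi$ is a bijection of $K^{n+1}$. In particular
the $\Phi_i$ vanish simultaneously only at the origin, and they define a finite
surjective endomorphism of $\PP^n$. It is injective: if $\Phi(x)$ and $\Phi(y)$ are
proportional, we can rescale $y$ so that they are equal. Finally,
$$\Phi(F_a(s))=F_c(s')=F_{c/b}(F_b(s')),$$
so the statement holds with $q=c/b$.
\end{proof}

In $\PP^{2r+1}$ there is an obstruction, which generalizes the cross ratio.

\begin{prop}\label{sharp}
For every $r\geq 0$, Theorem~\ref{main} fails for $n=2r+1$. It already fails for
closed embeddings of the disjoint union $X$ of four copies of $\PP^r$, with
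$L=\OO(1)$.
\end{prop}

\begin{proof}
An embedding $\iota$ by sections of $L$ is given by four matrices $M_1,\ldots,M_4$ of
size $(2r+2)\times(r+1)$, with $d_{ij}=\det(M_i|M_j)\neq 0$ for $i\neq j$. The number
$$\chi(\iota)=\frac{d_{12}d_{34}}{d_{13}d_{24}}$$
does not change when the $M_i$ are rescaled. Let $I$ be the identity matrix. For
$$M_1=\binom{I}{0},\quad M_2=\binom{0}{I},\quad M_3=\binom{I}{I},\quad
M_4=\binom{I}{\alpha I},\qquad\alpha\neq 0,1,$$
it equals $\pm(\alpha-1)^{r+1}$, so it is not constant. It suffices to show that
$\chi(\iota)=\chi(\iota')$ whenever $\Phi\circ\iota=F_q\circ\iota'$ with $\Phi$
bijective.

Comparing degrees, $\Phi$ is given by forms of degree $q$. As $K$ has no nontrivial
$q$-th roots of unity, these forms define an injective map on $K^{2r+2}$. For
matrices $M,N$ of size $(2r+2)\times(r+1)$, let $\rho_\Phi(M,N)$ be the resultant of
the $2r+2$ forms $\Phi(Mu)-\Phi(Nv)$ in the $2r+2$ variables $(u,v)$. It vanishes
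exactly when $Mu=Nv$ has a nonzero solution, that is, when $\det(M|N)=0$. The
determinant is irreducible, and $\rho_\Phi$ is homogeneous of degree
$(2r+2)q^{2r+2}$ in the entries of $M$ and $N$. Therefore
$$\rho_\Phi(M,N)=c_\Phi\det(M|N)^k,\qquad k=q^{2r+2},\quad c_\Phi\in K^*.$$
The same applies to $F_q$. After rescaling the matrices $M'_i$ of $\iota'$, we have
$\Phi(M_iu)=F_q(M'_iu)$ for all $i$. Hence $c_\Phi d_{ij}^k=c_{F_q}(d'_{ij})^k$, and
so $\chi(\iota)^k=\chi(\iota')^k$. Since $k$ is a power of $p$, we conclude that
$\chi(\iota)=\chi(\iota')$.
\end{proof}

\section{The Theorem of Gaeta up to radical}

The {\em arithmetical rank} of a closed subset of $\PP^n$ is the least number of forms
whose common zero locus is that subset. Following \cite{go08}, a scheme is
{\em determinantal} of type $(a,b,t)$ if it has codimension $(a-t+1)(b-t+1)$ and its
saturated ideal is generated by the $t\times t$ minors of an $a\times b$ matrix whose
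minors of size at most $t$ are homogeneous. A scheme is {\em licci} if finitely many
complete intersection links take it to a complete intersection.

\begin{thm}\label{transfer}
Let $\iota,\iota':X\to\PP^n$ be Frobenius embeddings of $(X,L)$, with $n\geq 2r+2$.
\begin{enumerate}
\item The sets $\iota(X)$ and $\iota'(X)$ have the same arithmetical rank.
\item For every subscheme $Z'$ with support $\iota'(X)$ there is a subscheme $Z$ with
support $\iota(X)$, whose ideal has the same total Betti numbers. If $Z'$ is a
complete intersection, arithmetically Cohen-Macaulay, arithmetically Gorenstein,
licci, glicci, or determinantal of a given type, then so is $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ and $q$ be as in Theorem~\ref{main}. Define a ring homomorphism
$\theta:R\to R$ by $\theta(\lambda)=\lambda^q$ for $\lambda\in K$, and
$\theta(x_i)=\Phi_i$. For a homogeneous ideal $I$ we have
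$$V(\theta(I))=\Phi^{-1}\big(F_q(V(I))\big).$$
As $\Phi$ is injective, $V(I)=\iota'(X)$ implies $V(\theta(I))=\iota(X)$. By symmetry
this proves (1).

The $\Phi_i$ are a regular sequence of $n+1$ forms of equal degree, so $\theta$ is
finite and free. Applying $\theta$ to a minimal free resolution of $I_{Z'}$ gives a
minimal free resolution of $\theta(I_{Z'})R$. This ideal therefore has the same
height and Betti numbers as $I_{Z'}$. In particular it is saturated, and we let $Z$
be the scheme that it defines. The first three properties in (2) depend only on the
height and the Betti numbers. Extension along $\theta$ commutes with colon ideals by
flatness, so it takes complete intersection links and Gorenstein links to links of
the same kind. Finally, it takes the minors of a matrix $M$ to the minors of
$\theta(M)$.
\end{proof}

By \cite[Theorem~3.1]{go08}, every determinantal scheme arises from a linear variety
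through finitely many ascending elementary G-biliaisons. We get the following.

\begin{cor}\label{det}
Let $Y\subset\PP^n$ be the support of a determinantal scheme, with
$n\geq 2\dim Y+2$. The image of any Frobenius embedding of $(Y,\OO_Y(1))$ in $\PP^n$
supports a determinantal scheme of the same type. This scheme arises from a linear
variety through ascending elementary G-biliaisons.
\end{cor}

\begin{ex}
(i) Let $Y\subseteq\PP^m$ be a reduced complete intersection of dimension $r$, and let
$n\geq\max\{m,2r+2\}$. By Remarks~\ref{first} and Theorem~\ref{transfer}, every
isomorphic projection to $\PP^n$ of the $q$-th Veronese embedding of $Y$ is a
set-theoretic complete intersection.

(ii) Let $ab\geq a+b+2$ and $n=ab+a+b$. Embed $\PP^a\times\PP^b$ in $\PP^n$ by any
very ample subsystem of $|\OO(q,q)|$ of dimension $n$. Comparing with the Segre
embedding, we see that the image is the zero set of the $2\times 2$ minors of an
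$(a+1)\times(b+1)$ matrix of forms.
\end{ex}

We now allow $n$ to grow. We use the theorem of Casanellas, Drozd and Hartshorne that
every arithmetically Gorenstein subscheme of $\PP^n$ is glicci \cite{ca05}.

\begin{thm}\label{gaeta}
The following are equivalent:
\begin{enumerate}
\item The image of some Frobenius embedding of $(X,L)$ supports an arithmetically
Cohen-Macaulay scheme.
\item There is an integer $n_0$ such that, for all $n\geq n_0$, the image of every
Frobenius embedding of $(X,L)$ in $\PP^n$ supports an arithmetically Gorenstein, hence
glicci, scheme.
\end{enumerate}
\end{thm}

\begin{proof}
Since $L^q$ is very ample for large $q$, (2) implies (1). Conversely, let
$\iota_0:X\to\PP^m$ be as in (1). Let $S=K[x_0,\ldots,x_m]/I$ be Cohen-Macaulay, with
$V(I)=\iota_0(X)$. Shift the canonical module $\omega$ of $S$ so that its generators
have positive degrees $d_1,\ldots,d_\tau$. The trivial extension $S\oplus\omega$, in
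which $\omega^2=0$, is a graded Gorenstein ring \cite[Theorem~3.3.6]{br98}. Write it
as $P/J$, where
$$P=K[x_0,\ldots,x_m,y_1,\ldots,y_\tau],\qquad\deg y_j=d_j.$$
The ideals $J$ and $I+(y_1,\ldots,y_\tau)$ have the same radical.

Substitute $y_j=x_{m+j}^{d_j}$. This makes $K[x_0,\ldots,x_{m+\tau}]$ a finite free
$P$-module. The extension of $J$ is homogeneous for the standard grading, and it has
the same height and Betti numbers as $J$. So it defines an arithmetically Gorenstein
scheme supported on $\iota_0(X)\subseteq\PP^m\subset\PP^{m+\tau}$. This scheme remains
arithmetically Gorenstein under any linear inclusion $\PP^{m+\tau}\subseteq\PP^n$. By
Theorem~\ref{transfer}, (2) holds with $n_0=\max\{m+\tau,\,2r+2\}$.
\end{proof}

The hypothesis of the next corollary does not involve the polarization.

\begin{cor}\label{cohom}
Let $X$ be a connected Cohen-Macaulay variety of dimension $r\geq 1$. If
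\begin{equation}\label{vanish}
H^i(X,\OO_X)=0\qquad\mbox{for }0<i<r,
\end{equation}
then the conditions of Theorem~\ref{gaeta} hold for every ample $L$. Conversely, if
they hold for some $L$, then Frobenius acts nilpotently on these groups. In
particular, for a Frobenius split $X$ they are equivalent to (\ref{vanish}).
\end{cor}

\begin{proof}
Assume (\ref{vanish}). For large $q$ the bundle $L^q$ is very ample, and the ring
$S=\bigoplus_{k\geq 0}H^0(X,L^{qk})$ is generated over $S_0=K$ in degree one. The
variety $X$ is equidimensional and Cohen-Macaulay. By Serre vanishing and duality, we
can also assume that $H^i(X,L^{qk})=0$ for $0<i<r$ and all $k\neq 0$. The case $k=0$
is (\ref{vanish}). Moreover $H^0(X,L^{qk})=0$ for $k<0$, since $X$ is reduced. So $S$
is Cohen-Macaulay, and the embedding by $|L^q|$ satisfies condition (1).

Conversely, let $\iota(X)$ be the support of an arithmetically Cohen-Macaulay scheme
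$Z$. Then $H^i(Z,\OO_Z)=0$ for $0<i<r$. The morphism $X\to Z$ is finite and bijective.
By Proposition~\ref{perf}, the direct limits of $H^i(X,\OO_X)$ and of $H^i(Z,\OO_Z)$
along Frobenius agree. Hence Frobenius is nilpotent on $H^i(X,\OO_X)$ for $0<i<r$. If
$X$ is Frobenius split it is also injective there, so these groups vanish.
\end{proof}

Corollary~\ref{cohom} applies for instance to K3 surfaces, to smooth rational
surfaces, and to normal projective toric varieties, with any polarization.

When a good model exists in a small projective space, the bound on $n$ depends only on
the dimension. We end with such a case. For rational normal scrolls the next result
is due to B\u adescu and Valla \cite{ba10}, in any characteristic. The forms $G_k$
below are adapted from their equations.

\begin{cor}\label{scroll}
Let $X=\PP(\OO(a_1)\oplus\cdots\oplus\OO(a_r))$ over $\PP^1$, with $r\geq 2$ and all
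$a_i\geq 1$, and let $L=\OO_X(1)$. If $n\geq\max\{3r-1,\,2r+2\}$, then the image of
every Frobenius embedding of $(X,L)$ in $\PP^n$ is the zero set of $n-2$ forms. In
particular, every smooth rational surface scroll in $\PP^n$, $n\geq 6$, is a
set-theoretic complete intersection, whether or not it is linearly normal.
\end{cor}

\begin{proof}
By Theorem~\ref{transfer} and Remarks~\ref{first}, it suffices to find one Frobenius
embedding in $\PP^{3r-1}$ whose image is cut out by $3r-3$ forms. Let $s,t$ be
coordinates on $\PP^1$, and let $\lambda_1,\ldots,\lambda_r$ be coordinates on the
fibers. Consider the morphism $\iota$ given by
$$(x_i,y_i,z_i)=\lambda_i\,(s^{a_i},\,s^{a_i-1}t,\,t^{a_i}),\qquad i=1,\ldots,r.$$
It is injective, since any nonzero triple $(x_i,y_i,z_i)$ determines $(s:t)$.

Let $T\subset K^{3r}$ be the zero set of the $r$ forms $y_i^{a_i}-x_i^{a_i-1}z_i$.
Let $B$ be the tensor product of the Veronese rings $K[s_i,t_i]^{(a_i)}$, each
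generated in degree one. The substitution
$$(x_i,y_i,z_i)=(s_i^{a_i},\,s_i^{a_i-1}t_i,\,t_i^{a_i})$$
defines a finite bijective morphism $\Spec B\to T$. A point of $T$ lies on the cone
over $\iota(X)$ if and only if the vectors $v_i=(s_i,t_i)$ span at most a line. This
means that all the $\delta_{ij}=s_it_j-s_jt_i$ vanish.

The power $\delta_{ij}^{a_ia_j}$ is a homogeneous element of $B$. By
Proposition~\ref{perf}, a further power of it is the restriction to $T$ of a form
$D_{ij}$. Taking powers again, we can assume that all the $D_{ij}$ have the same
degree. Set
$$G_k=\sum_{i<j,\ i+j=k}D_{ij},\qquad k=3,\ldots,2r-1.$$
These $2r-3$ forms vanish on $\iota(X)$. Take a point of $T$ where some $\delta_{ij}$
is nonzero. Let $i$ be minimal with $v_i\neq 0$, and let $j$ be minimal with
$\delta_{ij}\neq 0$. Let $i'<j'$ be any other pair with $i'+j'=i+j$. If $i'<i$, then
$v_{i'}=0$. Otherwise $i<i'<j'<j$, and both $v_{i'}$ and $v_{j'}$ are multiples of
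$v_i$. In either case $\delta_{i'j'}=0$. So $G_{i+j}=D_{ij}\neq 0$ at our point.
Therefore the $r$ equations of $T$ and the forms $G_k$ cut out $\iota(X)$.
\end{proof}

\end{document}
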